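\documentclass{amsproc}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\dom}{dom}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rs}{{\restriction}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Filtration-equivalence classes and the Whitehead property under $GCH$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that it is consistent with $ZFC$ and $GCH$ that non-free Whitehead groups of cardinality $\aleph_1$ exist and that every one of them is filtration-equivalent to an $\aleph_1$-separable group which is not a Whitehead group. More precisely, for any stationary and co-stationary $S\subseteq\omega_1$ one can force that every non-free strongly $\aleph_1$-free group of cardinality $\aleph_1$ with $\Gamma$-invariant at most $\tilde S$ is filtration-equivalent to two $\aleph_1$-separable groups, exactly one of which is a Whitehead group. Under $CH$ the assumption that $S$ is co-stationary is necessary. Shelah and Str\"ungmann had obtained one such pair of groups.
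\end{abstract}

\maketitle

\section*{Introduction}

An abelian group $A$ is \emph{$\aleph_1$-free} if its countable subgroups are free. Such a group is \emph{strongly $\aleph_1$-free} if each countable subset lies in a countable subgroup with $\aleph_1$-free quotient, and \emph{$\aleph_1$-separable} if this subgroup can be taken to be a direct summand. Suppose that $|A|=\aleph_1$ and that $\{A_\mu:\mu<\omega_1\}$ is a filtration of $A$, i.e.\ a continuous chain of countable subgroups with union $A$. Then $\Gamma(A)$ is the class $\tilde E$, modulo non-stationary sets, of $E=\{\delta: A/A_\delta\text{ is not $\aleph_1$-free}\}$; it is $0$ exactly when $A$ is free. A much finer invariant was studied by Eklof \cite{Ek}. Groups $A$ and $B$ are \emph{filtration-equivalent} if, for suitable filtrations, there is for each $\mu$ an isomorphism $A_\mu\to B_\mu$ which is \emph{level-preserving}, that is, which maps $A_\xi$ onto $B_\xi$ whenever $\xi\le\mu$. Under $MA+\neg CH$ this relation classifies the $\aleph_1$-separable groups of cardinality $\aleph_1$ up to isomorphism.

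We call $A$ a \emph{Whitehead group} if $\Ext(A,\Z)=0$, and \emph{$\aleph_1$-coseparable} if even $\Ext(A,\Z^{(\omega)})=0$. Shelah proved that the existence of non-free Whitehead groups is independent of $ZFC$, and also of $ZFC+GCH$ \cite{Sh1,Sh2,Sh3}. Eklof and Mekler \cite{EkMe} asked whether filtration-equivalent $\aleph_1$-separable groups can differ with respect to the Whitehead property. Shelah and Str\"ungmann \cite{ShSt} answered this by forcing, together with $GCH$, one such pair; both groups are built from generic ladder systems and have non-free quotients of rank one. In the other direction, Po\'or and Shelah \cite{PoSh} proved that if \emph{every} ladder system on $S$ has $\aleph_0$-uniformization, then all strongly $\aleph_1$-free groups of cardinality $\aleph_1$ with $\Gamma$-invariant at most $\tilde S$ are $\aleph_1$-coseparable.

We shall show that the phenomenon of \cite{ShSt} can occur in all classes at once. Given $GCH$ and a stationary and co-stationary set $S$, we construct an extension satisfying $GCH$ in which the following holds for \emph{every} non-free strongly $\aleph_1$-free group $A$ of cardinality $\aleph_1$, whatever its quotients (Theorem \ref{main}). If $\Gamma(A)\le\tilde S$, then the class of $A$ contains an $\aleph_1$-separable group which is $\aleph_1$-coseparable and an $\aleph_1$-separable group which is not a Whitehead group. Otherwise the class contains no Whitehead group. In particular, no non-free class consists of Whitehead groups only. The range is best possible under $CH$, since then no group with $\Gamma$-invariant $1$ is a Whitehead group \cite{DeSh}. Whether the value $1$ can be included when $CH$ fails is left open.

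The algebraic part is carried out in $ZFC$. It shows that $\aleph_0$-uniformization of a \emph{single} ladder system yields an $\aleph_1$-coseparable member of every class satisfying a mild condition, and that a guessing principle yields a non-Whitehead member. It builds on the standard form of Eklof and Mekler \cite{Ek,Me} (see also \cite{EFS}). The ladders which we attach to a group are of the kind used in \cite{PoSh}, and relations with additional terms of lower level appear in \cite{EkSh}. The forcing is Shelah's uniformization forcing \cite{Sh2}, interleaved with the usual forcing for a club avoiding given ladders. The main work is to prove the guessing principle. The argument of \cite{ShSt} applies linear algebra to finite trees of conditions, but with infinitely many colors the trees are infinite. We use instead a Baire category theorem for the iteration (Lemma \ref{baire}), whose proof follows the pattern of Shelah's preservation theorems \cite{Sh4}.

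Group means abelian group, and $H_*$ is the pure closure of a subgroup $H$. Background material can be found in \cite{EkMe}, and for proper forcing in \cite{Sh4}.

\section{The Construction}

A \emph{ladder} on a limit ordinal $\delta$ is a cofinal subset of $\delta$ of order type $\omega$. A ladder system $\langle\eta_\delta:\delta\in S\rangle$ has \emph{$\aleph_0$-uniformization} if for all colorings $d_\delta:\eta_\delta\to\omega$ $(\delta\in S)$ there is $f:\omega_1\to\omega$ which agrees with each $d_\delta$ almost everywhere, i.e.\ with finitely many exceptions.

For a torsion-free group $H$ let $\Q H$ be its divisible hull and $H^\sharp=\Q H/H$. A homomorphism $g:H\to H'$ induces $g^\sharp:H^\sharp\to H'^\sharp$, which is injective if $g$ is a pure embedding. For $w:R\to H^\sharp$ put
\[ H[w]=\{(a,y)\in\Q H\oplus R: a+H=w(y)\}. \]
We call $w$ \emph{liftable} if it comes from a homomorphism $R\to\Q H$. The assignment $w\mapsto H[w]$ identifies $\Ext(R,H)$ with $\Hom(R,H^\sharp)$ modulo the liftable maps. If $R$ is torsion-free and $s$ maps a subgroup $R'$ with torsion quotient $R/R'$ into $H$, we also write $s$ for its linear extension $R\to\Q H$, and $\bar s$ for the induced map $R\to H^\sharp$.

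\begin{lemma}\label{finite}
Let $K$ be free and let $J$ be a finite subgroup of $K^\sharp$.
\begin{enumerate}
\item[(a)] If $H$ is torsion-free, every homomorphism $J\to H^\sharp$ is induced by a homomorphism $K\to H$ which vanishes on almost all members of a given basis.
\item[(b)] If $K$ and $K'$ are free of rank $\aleph_0$, every embedding $J\to K'^\sharp$ is induced by an isomorphism $K\to K'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume that $K$ has finite rank. By the stacked basis theorem there is a basis $\{e_i\}$ such that $J$ is the direct sum of the groups $\langle e_i/m_i+K\rangle$. The image of $e_i/m_i+K$ has the form $h_i/m_i+H$ with $h_i\in H$. Send $e_i$ to $h_i$.

(b) We show that any two embeddings $i_1,i_2:J\to K^\sharp$ are conjugate under the automorphisms of $K$. Write $K=K_0\oplus K_1\oplus K_2$ with $K_1\cong K_0$ and both images in $K_0^\sharp$, and fix an embedding $i_3:J\to K_1^\sharp$. For $j=1,2$, part (a) gives $s:K_0\to K_1$ and $t:K_1\to K_0$ with $s^\sharp i_j=i_3$ and $t^\sharp i_3=i_j$. Extend $s$ and $t$ by zero. The automorphism $(1-t)(1+s)$ carries $i_j$ to $i_3$.
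\end{proof}

For the rest of this section $A$ is a strongly $\aleph_1$-free group of cardinality $\aleph_1$. Choose a filtration with $A_0=0$ such that, for every $\mu$, the group $A/A_{\mu+1}$ is $\aleph_1$-free and $A_{\mu+1}/A_\mu$ has infinite rank. All $A_\mu$ are pure. The set $E$ consists of the ordinals $\delta$ for which $R_\delta=A_{\delta+1}/A_\delta$ is not free, and these are limit ordinals.

\begin{lemma}\label{local}
For $\delta\in E$ there is $\kappa_\delta:R_\delta\to A_\delta^\sharp$ such that $A_{\delta+1}\cong A_\delta[\kappa_\delta]$ over $A_\delta$ and such that, for $\mu<\delta$, the group $R_\delta(\mu)=\kappa_\delta^{-1}[A_\mu^\sharp]$ is free and $R_\delta(\mu)/R_\delta(0)$ is finite. For any such $\kappa_\delta$ the set
\[ \nu_\delta=\{\mu<\delta: R_\delta(\mu+1)\ne R_\delta(\mu)\} \]
is a ladder on $\delta$. Any finite initial segment of $\nu_\delta$ can be removed by changing $\kappa_\delta$.
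\end{lemma}

\begin{proof}
Let $\mu_i$ be successor ordinals increasing to $\delta$ and let $A_{\delta+1}=\{a_i:i\in\omega\}$. We choose $y_i\in A_{\delta+1}$ recursively; put $Y_i=\langle y_j:j<i\rangle$. If $a_i\in(A_\delta+Y_i)_*$, let $y_i=0$. Otherwise note that $A_{\delta+1}/(A_{\mu_i}+Y_i)_*$ is free, being the quotient of a free group by a pure subgroup of finite rank. Let $y_i$ represent a generator of the pure rank one subgroup of this quotient which contains the coset of $a_i$. Then $Y=\bigcup_iY_i$ is free and $\Q A_{\delta+1}=\Q A_\delta\oplus\Q Y$. Comparing coefficients of $y_j$ we see that
\[ (A_{\mu_i}+Y_{j+1})_*=(A_{\mu_i}+Y_j)_*+\Z y_j\qquad(j\ge i). \]
Hence $(A_{\mu_i}+Y)_*=(A_{\mu_i}+Y_i)_*+Y$. Since $(A_{\mu_i}+Y_i)_*/A_{\mu_i}$ is finitely generated, $A_{\mu_i}+Y$ has finite index in its pure closure.

Identify $R_\delta$ with the projection of $A_{\delta+1}$ to $\Q Y$, and put $\kappa_\delta(y)=a+A_\delta$ whenever $a\in\Q A_\delta$ and $a+y\in A_{\delta+1}$. Then $A_{\delta+1}=A_\delta[\kappa_\delta]$, and $R_\delta(\mu)/Y\cong(A_\mu+Y)_*/(A_\mu+Y)$ is finite for $\mu<\delta$. In particular $R_\delta(\mu)$ is free.

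The groups $R_\delta(\mu)$ form a continuous chain with union $R_\delta$. So $\nu_\delta$ is finite below each $\mu<\delta$, and it is cofinal because $R_\delta$ is not free. Finally, given $\mu<\delta$, lift $\kappa_\delta\rs R_\delta(\mu)$ to a map into $\Q A_\mu$, extend this linearly to $R_\delta$, and subtract the resulting liftable map from $\kappa_\delta$. This replaces $R_\delta(\xi)$ by $R_\delta(\max\{\xi,\mu\})$ and $\nu_\delta$ by $\nu_\delta\setminus\mu$.
\end{proof}

\begin{definition}
We call $A$ \emph{tame} if, for some choice of these data, there is a club $C_0$ such that $\nu_\delta\cap E\cap C_0$ is finite for all $\delta\in E\cap C_0$.
\end{definition}

\begin{example}
Suppose that $A_{\delta+1}$ is obtained from $A_\delta$ by adjoining elements $z_n$ with relations $2z_{n+1}=z_n+x_n$, where $x_n$ represents a basis element of a free quotient $A_{\beta_n+1}/A_{\beta_n}$ and the $\beta_n$ increase to $\delta$. Taking $Y=\Z z_0$ we get $\nu_\delta=\{\beta_n:n\in\omega\}$. A group which has this form at every $\delta\in E$ is tame.
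\end{example}

From now on let $A$ be tame. By Lemma \ref{local} we may assume that the sets $\nu_\delta\cap E\cap C_0$ are empty for $\delta\in E\cap C_0$. For a club $C\subseteq C_0$, with set of limit points $\lim C$, put
\[ I=\{0\}\cup(C\setminus E)\cup\lim C\cup\{\gamma+1:\gamma\in C\cap E\}. \]
This is a club, and $E^*=I\cap E=E\cap\lim C$ consists of limit points of $I$. For $\beta\in I\setminus E$ let $\beta^+$ be the next member of $I$. Then $A_{\beta^+}/A_\beta$ is free of rank $\aleph_0$, and the intervals $[\beta,\beta^+)$ partition $\omega_1\setminus E^*$. For $\delta\in E^*$ they cover $\nu_\delta$. Let $\beta_{\delta,0}<\beta_{\delta,1}<\cdots$ be the left endpoints of those which meet $\nu_\delta$, and put $R_{\delta,n}=R_\delta(\beta_{\delta,n})$. Thus
\[ R_{\delta,0}=\ker\kappa_\delta,\qquad R_{\delta,n+1}=R_\delta(\beta_{\delta,n}^+),\qquad R_\delta=\textstyle\bigcup_nR_{\delta,n}. \]
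Let $X=\bigoplus_{\beta\in I\setminus E}X_\beta$, where each $X_\beta$ is free of rank $\aleph_0$, and let $X_{<\mu}$ be the sum of the $X_\beta$ with $\beta<\mu$.

\begin{definition}
A family of homomorphisms $s_{\delta,n}:R_{\delta,n}\to X$ $(\delta\in E^*,\ n\in\omega)$ is \emph{admissible} if
\begin{enumerate}
\item[(i)] for $\beta=\beta_{\delta,n}$ the image of $s_{\delta,n}$ lies in $X_{<\beta}\oplus X_\beta$, and the $X_\beta$-component of $s_{\delta,n}$ is an isomorphism onto a summand of $X_\beta$;
\item[(ii)] for each $\mu<\delta$ the $X_{<\mu}$-component of $s_{\delta,n}$ is zero for almost all $n$.
\end{enumerate}
\end{definition}

Given such a family, define $\iota_\delta=\sum_n\bar s_{\delta,n}:R_\delta\to X^\sharp$. The sum is pointwise finite because $\bar s_{\delta,n}$ vanishes on $R_{\delta,n}$. Our group is
\[ B=\Big\{x+\sum_\delta y_\delta\in\Q X\oplus\bigoplus_{\delta\in E^*}R_\delta\ :\ x+X=\sum_\delta\iota_\delta(y_\delta)\Big\}. \]

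\begin{proposition}\label{equiv}
The group $B$ is $\aleph_1$-separable and filtration-equivalent to $A$.
\end{proposition}

\begin{proof}
For $\mu\in I$ let $B_\mu=B\cap(\Q X_{<\mu}\oplus\bigoplus_{\delta<\mu}R_\delta)$. This is a filtration indexed by $I$, with $B_{\beta^+}=B_\beta\oplus X_\beta$ for $\beta\in I\setminus E$ and $B_{\delta+1}=B_\delta[\iota_\delta]$ for $\delta\in E^*$. By induction on $\mu\in I$ we find an isomorphism $A_\mu\to B_\mu$ which preserves the levels in $I$.

Note first that if such an isomorphism $\Psi$ exists for $\mu$, and $\beta<\mu$ lies in $I\setminus E$, then \emph{every} level-preserving isomorphism $A_\beta\to B_\beta$ extends to one for $\mu$. Indeed, $A_\mu=A_\beta\oplus L$ for some $L$, and we may use $\Psi$ on $L$. This settles the case of a limit point of $I$, by taking a union along a cofinal sequence from $I\setminus E$. The step from $\beta$ to $\beta^+$ is clear.

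It remains to treat $\mu=\delta+1$ with $\delta\in E^*$; we drop the index $\delta$ from $\kappa_\delta$, $\iota_\delta$, $\beta_{\delta,n}$ and $R_{\delta,n}$. We construct a chain of level-preserving isomorphisms $\Phi_n:A_{\beta_n}\to B_{\beta_n}$ with $\Phi_n^\sharp\kappa=\iota$ on $R_n$. Any $\Phi_0$ will do, since $\kappa$ and $\iota$ vanish on $R_0$. Given $\Phi_n$, write $A_{\beta_n^+}=A_{\beta_n}\oplus K$. On $R_{n+1}$ we can decompose $\kappa=\kappa'+\kappa''$ and $\iota=\iota'+\iota''$, where the four maps take values in $A_{\beta_n}^\sharp$, $K^\sharp$, $B_{\beta_n}^\sharp$ and $X_{\beta_n}^\sharp$ respectively. Both $\kappa''$ and $\iota''$ have kernel $R_n$, the latter by (i), and $\iota'-\Phi_n^\sharp\kappa'$ vanishes on $R_n$. As $R_{n+1}/R_n$ is finite, Lemma \ref{finite} provides an isomorphism $\theta:K\to X_{\beta_n}$ and a homomorphism $t:K\to B_{\beta_n}$ such that
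\[ \theta^\sharp\kappa''=\iota'',\qquad t^\sharp\kappa''=\iota'-\Phi_n^\sharp\kappa'. \]
Extend $\Phi_n$ by $\theta+t$ on $K$, and then to $A_{\beta_{n+1}}$ by the preceding paragraph. The union $\Phi$ of the $\Phi_n$ satisfies $\Phi^\sharp\kappa=\iota$, so it extends to an isomorphism from $A_\delta[\kappa]$ onto $B_\delta[\iota]$.

In particular each $B_\mu$ is free. For $\mu\in I\setminus E$ the map
\[ x+\sum_\delta y_\delta\ \longmapsto\ \Big(x-\sum_{\delta>\mu}\sum_ns_{\delta,n}(y_\delta)\Big)_{<\mu}+\sum_{\delta<\mu}y_\delta, \]
where the subscript means that we take the $\Q X_{<\mu}$-component of each term, is well defined by (ii). It is a projection of $B$ onto $B_\mu$.
\end{proof}

Since $X$ is free and $B/X\cong\bigoplus_{\delta\in E^*}R_\delta$, for every torsion-free $H$ there is an exact sequence
\begin{equation}\label{ext}
\Hom(X,H)\longrightarrow\prod_{\delta\in E^*}\Ext(R_\delta,H)\longrightarrow\Ext(B,H)\longrightarrow0,
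\end{equation}
in which $g$ is sent to the family of classes of the maps $g^\sharp\iota_\delta$. We now make two different choices of $C$ and of the admissible family. In the first, a ladder system which is unrelated to $A$ is inserted into the terms of lower level.

\begin{proposition}\label{yes}
Suppose that some ladder system on $S$ has $\aleph_0$-uniformization. If $A$ is tame and $\Gamma(A)\le\tilde S$, then $A$ is filtration-equivalent to an $\aleph_1$-separable group $B$ with $\Ext(B,\Z^{(\omega)})=0$.
\end{proposition}

\begin{proof}
Let $\langle\eta_\delta:\delta\in S\rangle$ be the given system and let $\eta_\delta(m)$ be the $m$-th member of $\eta_\delta$. After adding $1$ to all points we may assume that they are successor ordinals. Choose $C\subseteq C_0$ with $E\cap C\subseteq S$, and decompose
\[ X_\beta=X'_\beta\oplus\bigoplus_{\beta\le\gamma<\beta^+}Z_\gamma \]
into free groups of rank $\aleph_0$, each with a fixed basis indexed by $\omega$.

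Fix $\delta\in E^*$ and choose $n_0<n_1<\cdots$ with $\eta_\delta(m)<\beta_{\delta,n_m}$. Let $s'_n$ embed $R_{\delta,n}$ onto a summand of $X'_{\beta_{\delta,n}}$, and let $t_m$ embed $R_{\delta,n_m}$ onto a summand of $Z_{\eta_\delta(m)}$. Put $s_{\delta,n}=s'_n+t_m$ if $n=n_m$, and $s_{\delta,n}=s'_n$ for all other $n$. This defines an admissible family.

Let $H=\Z^{(\omega)}$ and let maps $w_\delta:R_\delta\to H^\sharp$ $(\delta\in E^*)$ be given. Subtracting a liftable map, we may assume that $w_\delta$ vanishes on the free group $R_{\delta,n_0}$. Now $\bar t_m$ embeds the finite group $R_{\delta,n_{m+1}}/R_{\delta,n_m}$ into $Z_{\eta_\delta(m)}^\sharp$. So by Lemma \ref{finite}(a) we can recursively choose finitely supported maps $g_{\delta,m}:Z_{\eta_\delta(m)}\to H$ such that $w_\delta-\sum_{j\le m}g_{\delta,j}^\sharp\bar t_j$ vanishes on $R_{\delta,n_{m+1}}$. Then
\[ w_\delta=\sum_mg_{\delta,m}^\sharp\bar t_m. \]
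There are only countably many finitely supported maps $\Z^{(\omega)}\to H$, so we may regard $g_{\delta,m}$ as a color of the point $\eta_\delta(m)$. Uniformization yields $g:X\to H$ which vanishes on every $X'_\beta$ and, for each $\delta\in E^*$, extends $g_{\delta,m}$ for almost all $m$. Thus $g^\sharp\iota_\delta-w_\delta$ is a finite sum of liftable maps. Hence the first map in (\ref{ext}) is onto, and Proposition \ref{equiv} finishes the proof.
\end{proof}

For the second choice we need the following principle.

\begin{definition}
$(*)_S$ is the statement: for every stationary $T\subseteq S$, every ladder system $\langle\nu_\delta:\delta\in T\rangle$ and every club $D$ there is a club $C\subseteq D$ with the following property. For each $h:\omega_1\to\omega$ there are $\delta\in T\cap\lim C$ and $k\in\omega$ such that, for almost all $\beta\in\nu_\delta$, the ordinal $\mu=\max(C\cap(\beta+1))$ satisfies $\mu\notin S$ and $h(\mu)=k$.
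\end{definition}

\begin{proposition}\label{no}
Assume $(*)_S$. If $A$ is tame and $0\ne\Gamma(A)\le\tilde S$, then $A$ is filtration-equivalent to an $\aleph_1$-separable group $B$ with $\Ext(B,\Z)\ne0$.
\end{proposition}

\begin{proof}
We may assume that $E\cap C_0\subseteq S$. By Pontryagin's criterion each $R_\delta$ $(\delta\in E)$ has a non-free pure subgroup $R'_\delta$ of finite rank. Let $T\subseteq E\cap C_0$ be a stationary set on which this rank has a constant value $l$. Obtain $C$ by applying $(*)_S$ to $T$, the ladders $\nu_\delta$ and $D=C_0$.

Fix a basis $\{x_{\beta,i}:i\in\omega\}$ of each $X_\beta$. Let $s_{\delta,n}$ embed $R_{\delta,n}$ onto a summand of $X_\beta$, where $\beta=\beta_{\delta,n}$. If $\delta\in T$, then $R'_\delta\cap R_{\delta,n}$ is a summand of $R_{\delta,n}$ of rank $l$, and we arrange that it is mapped onto $\langle x_{\beta,i}:i<l\rangle$. This family is admissible.

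For $v\in\Z^l$ let $g_v:X\to\Z$ send $x_{\beta,i}$ to $v_i$ if $i<l$, and to $0$ otherwise. Let $\delta\in T\cap E^*$. The group $\Hom(R'_\delta,\Q/\Z)$ is uncountable, as is the character group of any infinite group, whereas $\Hom(R'_\delta,\Q)$ is countable. Since $\Q/\Z$ is injective, we can therefore choose $w_\delta:R_\delta\to\Q/\Z$ such that $(g_v^\sharp\iota_\delta-w_\delta)\rs R'_\delta$ is not liftable for any $v$. For the remaining $\delta\in E^*$ put $w_\delta=0$.

Given $g:X\to\Z$, consider $h(\beta)=\langle g(x_{\beta,i}):i<l\rangle$, a function with countably many values. Take $\delta\in T\cap E^*$ and a value $v$ as in $(*)_S$. If $\mu=\max(C\cap(\beta+1))$ lies outside $S$, then $\mu\notin E$ and $\mu=\max(I\cap(\beta+1))$. Hence $h(\beta_{\delta,n})=v$ for almost all $n$, and for these $n$ the map $(g-g_v)s_{\delta,n}$ vanishes on $R'_\delta$. So $(g^\sharp\iota_\delta-g_v^\sharp\iota_\delta)\rs R'_\delta$ is liftable, and consequently $g^\sharp\iota_\delta-w_\delta$ is not. Thus the first map in (\ref{ext}) is not onto.
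\end{proof}

\section{The Consistency Result}

Fix a stationary and co-stationary set $S$ of limit ordinals, and a ladder system $\langle\eta_\delta:\delta\in S\rangle$ consisting of successor ordinals. We shall force that this system has $\aleph_0$-uniformization, that all relevant groups are tame, and that $(*)_S$ holds. Stronger conditions are smaller. A \emph{model} is a countable elementary submodel $M$ of a sufficiently large $H(\chi)$, and its \emph{height} is $M\cap\omega_1$.

\begin{definition}
We use two kinds of forcing notions.
\begin{enumerate}
\item For colorings $d_\delta:\eta_\delta\to\omega$ $(\delta\in S)$, the forcing $U(\bar d)$ consists of the countable partial functions $f$ from $\omega_1$ to $\omega$ which agree with $d_\delta$ almost everywhere on $\eta_\delta\cap\dom f$, for each $\delta\in S$. It is ordered by extension. We say that $f$ \emph{reaches} $\xi$ if $\xi\subseteq\dom f$.
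\item For sets $\sigma_\delta\subseteq S\cap\delta$ $(\delta\in S)$ which are finite below each $\xi<\delta$, the forcing $K(\bar\sigma)$ consists of the countable closed sets $c\subseteq\omega_1$ such that $c\cap\sigma_\delta$ is finite for each $\delta\in S$. It is ordered by end-extension. We say that $c$ \emph{reaches} $\xi$ if $\max c\ge\xi$.
\end{enumerate}
\end{definition}

Every condition has an extension which reaches a given $\xi$. For $K(\bar\sigma)$ add one point. For $U(\bar d)$ we may assume that $\dom f\subseteq\xi$; list the countably many ladders $\eta_\delta$ with $\delta\le\xi$, and give each new point the color it has on the first ladder containing it, if any. Next, consider a descending sequence of conditions which live below a limit ordinal $\mu$ and eventually reach every $\xi<\mu$. Its \emph{limit} is its union, with the point $\mu$ added in the case of $K(\bar\sigma)$. The limit satisfies the requirement at every $\delta\in S\setminus\{\mu\}$. So it is a condition if $\mu\notin S$, and both forcings are $(\omega_1\setminus S)$-complete in the sense of \cite[V, \S1]{Sh4}.

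They are also proper. Let $N$ be a model of height $\delta\in S$. To meet a dense set from $N$, take a smaller model $M\in N$ containing this set and the current condition. Fill in the missing colors on the finite set $\eta_\delta\cap M$, respectively add a point above $\sigma_\delta\cap M$, and then meet the dense set inside $M$. The limit of these steps satisfies the requirement at $\delta$ as well.

An \emph{$S$-iteration} is a countable support iteration $\langle P_\beta,\dot Q_\beta:\beta<\lambda\rangle$ of such forcings, the kind of each coordinate being fixed in the ground model. We use the following theorems of Shelah \cite[III, \S\S3--4 and V, \S1]{Sh4}. Each $P_\gamma$ $(\gamma\le\lambda)$ is proper and adds no countable sequences of ordinals. The remainder of the iteration is equivalent to an $S$-iteration in $V[G_\gamma]$. Under $GCH$, if $\lambda\le\omega_2$, then $P_\lambda$ has the $\aleph_2$-chain condition and preserves $GCH$.

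We work with the conditions whose coordinates are ground model objects rather than names. By induction on the coordinates we have:
\begin{enumerate}
\item[(L)] Let $\mu\notin S$ be a limit ordinal. If a descending sequence of such conditions lives below $\mu$ and, at each coordinate that occurs, eventually reaches every $\xi<\mu$, then its coordinatewise limit is a condition.
\end{enumerate}
The same argument, applied to a generic sequence for a model of height outside $S$, shows that these conditions are dense. It also shows that we can make a condition reach any given ordinal at any countably many coordinates. As usual, $P_\gamma/G_\beta=\{u\in P_\gamma:u\rs\beta\in G_\beta\}$. We shall often use the fact that if $G_\beta$ is $M$-generic, then a set in $M$ which meets $P_\gamma/G_\beta$ does so inside $M$ (for $\beta,\gamma\in M$).

Until the end of Lemma \ref{baire}, fix an $S$-iteration, a model $M$ containing it whose height $\alpha$ is not in $S$, and a countable limit ordinal $\xi>\alpha$ with $\xi\notin S$. The letters $\beta,\beta',\gamma,\ep$ denote ordinals in $M\cap(\lambda+1)$. We describe a game in which we try to force a statement, while an opponent prescribes the generic objects below $\alpha$ to any extent possible in $M$, and makes small demands above $\alpha$.

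\begin{definition}\label{game}
We use the following terminology.
\begin{enumerate}
\item If $\beta$ is of the first kind, a \emph{demand at $\beta$} is a finite partial function $\Delta$ from $[\alpha,\xi)$ to $\omega$, and $u$ \emph{meets} it if $\Delta\subseteq u(\beta)$. If $\beta$ is of the second kind, a demand is a countable ordinal $\Delta>\alpha$, and $u$ meets it if $u(\beta)$ reaches $\Delta$ and is disjoint from the interval $(\alpha,\Delta)$.
\item A \emph{root} for $P_\gamma$ is a triple $\rho=(r,F^*,\zeta)$ with $r\in M\cap P_\gamma$, $F^*\subseteq M\cap\gamma$ finite, and $\alpha\le\zeta<\xi$.
\item Let $\varphi$ be a statement of the forcing language of $P_\gamma$, let $\rho$ be such a root, and let $F\subseteq M\cap\gamma$ be finite. We define a statement $W(\varphi,\rho,F)$ by recursion on $|F|$. The statement $W(\varphi,\rho,\emptyset)$ is $\varphi$. Otherwise let $\beta<\beta'$ be the first two members of $F\cup\{\gamma\}$ and argue in $V[G_\beta]$. An \emph{attack} is a pair $(u,\Delta)$, where $u\in M\cap P_{\beta'}/G_\beta$ extends $r\rs\beta'$, and $\Delta$ is a demand at $\beta$, with domain in $[\zeta,\xi)$ if $\beta$ is of the first kind. An \emph{answer} to it is an extension of $u$ in $P_{\beta'}/G_\beta$ which meets $\Delta$ and forces $W(\varphi,\rho,F\setminus\{\beta\})$. Now $W(\varphi,\rho,F)$ is the statement about $V[G_\beta]$ that $r\rs\beta\in G_\beta$ and every attack has an answer.
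\item For $\beta<\gamma$ we say, in $V[G_\beta]$, that $\varphi$ is \emph{large at $\beta$ for $\rho$} if $W(\varphi,\rho,F)$ holds for all finite $F$ with $\{\beta\}\cup(F^*\setminus\beta)\subseteq F\subseteq M\cap[\beta,\gamma)$. It is \emph{small at $\beta$} if it is large at $\beta$ for no root.
\end{enumerate}
\end{definition}

There are only countably many roots, and a demand once met remains met by all extensions. We record two consequences of the definition.
\begin{enumerate}
\item[(W1)] If $W(\varphi,\rho,F)$ holds in $V[G_\beta]$, then every $u\in M\cap P_\gamma/G_\beta$ below $r$ has an extension in $P_\gamma/G_\beta$ which forces $\varphi$.
\item[(W2)] If $q\in P_\beta$ forces that the attack $(u,\Delta)$ has no answer, then every common extension of $q$ and $u$ in $P_{\beta'}$ which meets $\Delta$ forces that $W(\varphi,\rho,F\setminus\{\beta\})$ fails.
\end{enumerate}
For (W1), attack successively with the restrictions of $u$. For (W2), note that otherwise some further extension would be an answer.

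\begin{lemma}\label{baire}
Let $\beta<\gamma$ and let $\varphi_k$ $(k\in\omega)$ be statements of the forcing language of $P_\gamma$. Suppose that $q\in P_\beta$ is $M$-generic and forces that every $\varphi_k$ is small at $\beta$. Let $u\in M\cap P_\gamma$ with $q\le u\rs\beta$, and let $\Delta$ be a demand at $\beta$. Then there is an $M$-generic $q'\in P_\gamma$ below $q$ and $u$ which meets $\Delta$ and forces $\neg\varphi_k$ for all $k$.
\end{lemma}

\begin{proof}
We use induction on $\gamma$. If $D\in M$ is dense in $P_\gamma$, then $q$ forces that the statement ``$G_\gamma\cap D\cap M=\emptyset$'' is small at $\beta$; apply (W1) to a member of $D\cap M\cap P_\gamma/G_\beta$ below the root. We add these statements to the list, so that the genericity of $q'$ becomes automatic.

\medskip\noindent\emph{Claim.} Let $\ep<\ep'<\gamma$, and suppose that $s\in P_\ep$ is $M$-generic and forces that all $\varphi_k$ are small at $\ep$. Let $v\in M\cap P_{\ep'}$ with $s\le v\rs\ep$, and let $\Delta'$ be a demand at $\ep$. Then some $M$-generic $s'\in P_{\ep'}$ below $s$ and $v$ meets $\Delta'$ and forces that all $\varphi_k$ are small at $\ep'$.

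\medskip
For each $k$ and each root $\rho=(r,F^*,\zeta)$ for $P_\gamma$, let $\psi_{k,\rho}$ be the $P_{\ep'}$-statement ``$\varphi_k$ is large at $\ep'$ for $\rho$''. By the induction hypothesis it suffices to show that $s$ forces each of these countably many statements to be small at $\ep$. Suppose instead that $s\in G_\ep$ and that $\psi=\psi_{k,\rho}$ is large at $\ep$ for $\rho'=(r',F',\zeta')$. Since $\psi$ implies $r\rs\ep'\in G_{\ep'}$, it follows from (W1) that $r'$ and $r\rs\ep'$ have a common extension $r''\in P_{\ep'}/G_\ep$. We can take $r''\in M$. Put
\[ \rho''=\big(r''\cup r\rs[\ep',\gamma),\ F'\cup\{\ep'\}\cup F^*,\ \max\{\zeta,\zeta'\}\big), \]
and let $F$ be as in Definition \ref{game}(4) for $\rho''$ and $\ep$. An attack for $\rho''$ at a coordinate below $\ep'$ is an attack for $\rho'$, and one at any later coordinate is an attack for $\rho$. So we may answer according to $W(\psi,\rho',F\cap\ep')$ until we arrive at $\ep'$. There $\psi$ holds, and we continue according to $W(\varphi_k,\rho,F\setminus\ep')$. This shows, by downward induction along $F$, that $W(\varphi_k,\rho'',F)$ holds. Hence $\varphi_k$ is large at $\ep$, a contradiction. The Claim is proved.

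\medskip\noindent\emph{The case $\gamma=\ep+1$.} By the Claim we may assume that $\beta=\ep$. Work in $V[G_\ep]$, where $q\in G_\ep$. We choose a descending sequence $u=u_0\ge u_1\ge\cdots$ in $M\cap P_\gamma/G_\ep$ and demands $\Delta_k$. Given $u_k$, smallness of $\varphi_k$ for a root $(u_k,\emptyset,\zeta_k)$ yields an attack $(u'_k,\Delta_k)$ without an answer; take $u_{k+1}\le u'_k$. We arrange that the $u_k(\ep)$ eventually reach every ordinal below $\alpha$. If $\ep$ is of the first kind, we also choose $\zeta_k$ above the domains of $\Delta,\Delta_0,\dots,\Delta_{k-1}$, with the $\zeta_k$ increasing to $\xi$.

Since $\alpha\notin S$, the limit $e$ of the $u_k(\ep)$ is a condition in $Q_\ep$. If $\ep$ is of the first kind, put $e'=e\cup\Delta\cup\bigcup_k\Delta_k$. The added part is finite below each ordinal less than $\xi$, and $\xi\notin S$, so its domain meets each ladder $\eta_\delta$ in a finite set. If $\ep$ is of the second kind, obtain $e'$ by adding to $e$ one point above $\Delta$ and all $\Delta_k$. In both cases $e'\in Q_\ep$.

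As no countable sequences are added, all these objects and their sequence lie in $V$, and some $q_1\in G_\ep$ below $q$ and all $u_k\rs\ep$ forces what we have said about them. By (W2), $q'=q_1\cup\{(\ep,e')\}$ is as required.

\medskip\noindent\emph{The case that $\gamma$ is a limit.} We construct ordinals $\beta_n$ increasing to $\sup(M\cap\gamma)$, and descending sequences $q_n\in P_{\beta_n}$ and $u_n\in M\cap P_\gamma$, such that:
\begin{itemize}
\item $q_n\le u_n\rs\beta_n$, and $q_n$ is $M$-generic and forces that all $\varphi_k$ are small at $\beta_n$;
\item every common extension of $q_{n+1}$ and $u_{n+1}$ forces $\neg\varphi_n$.
\end{itemize}
Put $u_0=u$, and use the Claim to obtain $\beta_0>\beta$ and $q_0\le q$ meeting $\Delta$.

At stage $n$ let $\rho=(u_n,\emptyset,\alpha)$. Some $s_0\le q_n$ in $P_{\beta_n}$ forces that $W(\varphi_n,\rho,F)$ fails for a specific $F=\{\ep_0<\dots<\ep_l\}$ with $\ep_0=\beta_n$. Suppose that $s_i\in P_{\ep_i}$ is $M$-generic, extends $u_n\rs\ep_i$, and forces that all $\varphi_k$ are small at $\ep_i$ and that $W(\varphi_n,\rho,F\setminus\ep_i)$ fails. Strengthen $s_i$ so that it forces a specific attack $(v,\Delta')$ to have no answer, and so that $s_i\le v\rs\ep_i$. If $i<l$, apply the Claim with $\ep'=\ep_{i+1}$; by (W2) the resulting $s_{i+1}$ has the corresponding properties. If $i=l$, put $u_{n+1}=v$, choose $\beta_{n+1}>\ep_l$ as large as required, and let $q_{n+1}$ be given by the Claim for $s_l$, $v\rs\beta_{n+1}$ and $\Delta'$. The second requirement then holds by (W2).

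Carry out each step inside a further model $M^+$, of height $\mu\notin S$, which contains all the data. Between the steps strengthen $q_n$ within $M^+\cap P_{\beta_n}$, so that at every coordinate that occurs the $q_n$ eventually reach each ordinal below $\mu$. By (L) they have a limit $q'$. Since $\dom u_n\subseteq M\cap\gamma$, we have $q'\le u_n$ for all $n$. So $q'$ is as required.
\end{proof}

We now win infinitely many of these games at the same time, against an opponent whose demands are the requirements at one point $\delta\in S$.

\begin{proposition}\label{guess}
Let $P_\lambda$ be an $S$-iteration whose coordinate $0$ is of the second kind and adds the club $C$. Let a stationary set $T\subseteq S$, a ladder system $\langle\nu_\delta:\delta\in T\rangle$ and a club $D$ be given in the ground model. Then $P_\lambda$ forces that $C\cap D$ has the property required in $(*)_S$.
\end{proposition}

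\begin{proof}
Let $p\in P_\lambda$ and let $\dot h$ be a name for a function $\omega_1\to\omega$. Take a continuous $\in$-chain $\langle M_i:i<\omega_1\rangle$ of models containing all these objects, and let $D^*$ be the club of limit ordinals $\alpha$ such that $M_\alpha$ has height $\alpha$. For $\alpha\in D^*\setminus S$ and $k\in\omega$ let $\varphi_{\alpha,k}$ be the statement
\[ \text{``$p\in G$, $G$ is $M_\alpha$-generic, and $\dot h(\alpha)=k$''.} \]
Let $\xi>\alpha$ be a limit ordinal outside $S$. If all $\varphi_{\alpha,k}$ were small at $0$ with respect to $M_\alpha$ and $\xi$, then Lemma \ref{baire} with $u=p$ would give an $M_\alpha$-generic condition below $p$ which excludes every value of $\dot h(\alpha)$. So some $\varphi_{\alpha,k}$ is large at $0$ for some root. By Fodor's lemma one $k_\alpha$ and one root $(r_\alpha,F^*_\alpha,\zeta_\alpha)$ work for all $\xi$ in an unbounded set $\Xi_\alpha$. By elementarity we can choose $\zeta_\alpha$ and $\Xi_\alpha$ in $M_{\alpha+1}$. A second application of Fodor's lemma gives a stationary set $Y\subseteq D^*\setminus S$ on which $(k_\alpha,r_\alpha,F^*_\alpha)$ has a constant value $(k,r,F^*)$.

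Choose $\delta\in T\cap D^*$ which is a limit of limit points of $Y$. The intervals $[\alpha,\zeta_\alpha)$ $(\alpha\in Y)$ are pairwise disjoint and $\eta_\delta$ has order type $\omega$. So there are $\mu_n\in Y$ increasing to $\delta$ such that
\[ \eta_\delta\cap[\mu_n,\zeta_{\mu_n})=\emptyset. \]
Put $N_n=M_{\mu_n}$ and $N=M_\delta=\bigcup_nN_n$. Choose $\xi_n\in\Xi_{\mu_n}\cap N_{n+1}$ above the finite set $\eta_\delta\cap\mu_{n+1}$. Choose an increasing sequence of finite sets $F_n$ with union $N\cap\lambda$ such that $\{0\}\cup F^*\subseteq F_n\subseteq N_n$. For $\beta\in F_n\cup\{\lambda\}$ let $W_n(\beta)$ be the statement
\[ W\big(\varphi_{\mu_n,k},\,(r,F^*,\zeta_{\mu_n}),\,F_n\setminus\beta\big), \]
taken with respect to $N_n$ and $\xi_n$. Its parameters lie in $N_{n+1}$, and $W_n(0)$ is true.

For $\beta\in F_n$ we define in $V[G_\beta]$ a demand $\Delta_{n,\beta}$. If $Q_\beta=U(\bar d)$, it is the restriction of $d_\delta$ to $\eta_\delta\cap[\mu_n,\mu_{n+1})$. If $Q_\beta=K(\bar\sigma)$, it is the least ordinal above $\mu_n$ and above all members of $(\sigma_\delta\cup\nu_\delta)\cap\mu_{n+1}$. In both cases $\Delta_{n,\beta}\in N_{n+1}$, and by our choice of $\mu_n$ and $\xi_n$ it may be used in an attack on $W_n(\beta)$.

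Next we try to define $u_{n,\beta}$ in $V[G_\beta]$, by recursion on $n$. Let $\beta'$ be the successor of $\beta$ in $F_n\cup\{\lambda\}$. Put $b_{0,\beta}=r\rs\beta'$, and for $n>0$ put
\[ b_{n,\beta}=u_{n-1,\beta^-}\rs\beta',\qquad\text{where }\beta^-=\max(F_{n-1}\cap(\beta+1)). \]
Let $u_{n,\beta}$ be the first member of $N_{n+1}$, in a fixed well-ordering, which is an answer in the sense of $W_n(\beta)$ to $(b_{n,\beta},\Delta_{n,\beta})$ and which reaches $\mu_n$ at all coordinates in $N_n\cap\beta'$. For $\ep\in N\cap\lambda$ write $\ep_n=\max(F_n\cap(\ep+1))$. Let $q(\ep)$ be a $P_\ep$-name for the limit of the sequence $\langle u_{n,\ep_n}(\ep):n\in\omega\rangle$ if this is defined and belongs to $Q_\ep$, and for the trivial condition otherwise. Then $q$ is a condition of the iteration, this time with names as coordinates.

Let $G$ be generic with $q\in G$. We prove by induction on $\ep\le\lambda$:
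\begin{equation}\label{ind}
\text{if $n\in\omega$ and $\beta\in F_n\cap\ep$, then $u_{n,\beta}$ is defined and $u_{n,\beta}\rs\ep\in G_\ep$.}
\end{equation}
Membership in the generic filter can be checked coordinatewise, and $\dom u_{n,\beta}\subseteq N$. So only the step from $\ep$ to $\ep+1$ with $\ep\in N$ needs an argument.

First, $W_n(\ep)$ holds whenever $\ep\in F_n$. For $\ep>0$ this is because $u_{n,\beta}\in G_\ep$, where $\beta$ is the predecessor of $\ep$ in $F_n$. Let $\ep\in F_n$. Applying (W1) to $W_{n+1}(\ep)$ we see that $G_\ep$ extends to an $N_{n+1}$-generic filter, so $G_\ep$ is $N_{n+1}$-generic. By (\ref{ind}) and induction on $n$, the condition $b_{n,\ep}$ is defined, lies in $N_n$, extends the corresponding restriction of $r$, and satisfies $b_{n,\ep}\rs\ep\in G_\ep$. Thus $(b_{n,\ep},\Delta_{n,\ep})$ is an attack. It has an answer, which we may extend to reach $\mu_n$ at the required coordinates. All parameters lie in $N_{n+1}$, so such an answer exists in $N_{n+1}$. Hence $u_{n,\ep}$ is defined.

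Now the $u_{n,\ep_n}(\ep)$ form a descending sequence in $Q_\ep$ which lives below $\delta$ and eventually reaches every ordinal below $\delta$. We only have to check the requirement at $\delta$ for its limit. For all large $n$ we have $\ep\in F_n$, and then $\Delta_{n,\ep}$ is met. If $Q_\ep=U(\bar d)$, the limit therefore agrees with $d_\delta$ on $\eta_\delta\cap[\mu_n,\mu_{n+1})$. If $Q_\ep=K(\bar\sigma)$, the limit is disjoint from $\sigma_\delta\cap[\mu_n,\mu_{n+1})$; here we use that $\sigma_\delta\subseteq S$ and $\mu_n\notin S$. So the limit is a condition, and it is the value of $q(\ep)$. This proves (\ref{ind}) for $\ep+1$.

By (\ref{ind}) for $\ep=\lambda$, every $\varphi_{\mu_n,k}$ holds. So $p\in G$ and $h(\mu_n)=k$, and $\mu_n\in C\cap D$ because $G$ is $N_n$-generic. Finally, $u_{n,0}$ meets $\Delta_{n,0}$, so $\max(C\cap D\cap(\beta+1))=\mu_n$ for every $\beta\in\nu_\delta\cap[\mu_n,\mu_{n+1})$. As $p$ and $\dot h$ were arbitrary, the proof is complete.
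\end{proof}

We can now put the two sections together.

\begin{theorem}\label{main}
Assume $GCH$ and let $S\subseteq\omega_1$ be stationary and co-stationary. There is a proper forcing with the $\aleph_2$-chain condition which adds no countable sequences of ordinals, preserves $GCH$, and forces the following for every non-free strongly $\aleph_1$-free group $A$ of cardinality $\aleph_1$.
\begin{enumerate}
\item[(a)] If $\Gamma(A)\le\tilde S$, then $A$ is filtration-equivalent to $\aleph_1$-separable groups $B$ and $B'$ with $\Ext(B,\Z^{(\omega)})=0$ and $\Ext(B',\Z)\ne0$. In particular, $B$ is a Whitehead group and $B'$ is not.
\item[(b)] If $\Gamma(A)\not\le\tilde S$, then no group filtration-equivalent to $A$ is a Whitehead group.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $S$ consists of limit ordinals. Take an $S$-iteration of length $\omega_2$ in which, by the usual bookkeeping, every $U(\bar d)$ and every $K(\bar\sigma)$ of the final extension occurs cofinally often. This is possible because, by the chain condition, each subset of $H(\omega_1)$ in $V[G]$ lies in some $V[G_j]$ with $j<\omega_2$.

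(a) In $V[G]$ the system $\langle\eta_\delta:\delta\in S\rangle$ has $\aleph_0$-uniformization. The principle $(*)_S$ holds as well: given $T$, the ladders and $D$, choose a coordinate $j$ of the second kind such that they lie in $V[G_j]$, and apply Proposition \ref{guess} in $V[G_j]$ to the rest of the iteration. Let $\Gamma(A)\le\tilde S$, and let $D$ be a club with $E\cap D\subseteq S$. With the ladders from Lemma \ref{local}, put $\sigma_\delta=\nu_\delta\cap S$ for $\delta\in E\cap D$, and $\sigma_\delta=\emptyset$ for the other $\delta\in S$. If $C$ is a club added by $K(\bar\sigma)$, then $C\cap D$ witnesses that $A$ is tame. Now apply Propositions \ref{yes} and \ref{no}.

(b) Filtration-equivalent groups have the same $\Gamma$-invariant. By \cite{Sh1} (see \cite[XII, \S1]{EkMe}), an $\aleph_1$-free group of cardinality $\aleph_1$ with $\Gamma$-invariant at least $\tilde T$ is not a Whitehead group if $\diamondsuit(T)$ holds. So it suffices to verify $\diamondsuit(T)$ for each stationary set $T$ of limit ordinals which is disjoint from $S$. This is the standard argument. Work in some $V[G_j]$ containing $T$, where $j$ is of the first kind and adds the function $f$. Fix surjections $e_\delta:\omega\to\delta$ for $\delta\in T$, and put
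\[ Z_\delta=\{e_\delta(n):f(\delta+\omega\cdot n)=0\}. \]
Given a condition and names for a set $Z\subseteq\omega_1$ and a club, take a model containing them whose height $\delta$ lies in $T$. By (L), a generic sequence for this model below the given condition has a limit. The limit decides $Z\cap\delta$, forces $\delta$ into the club, and says nothing about $f$ from $\delta$ on. The limit ordinals $\delta+\omega\cdot n$ lie on none of the ladders $\eta_\gamma$, so we can extend it to force $Z_\delta=Z\cap\delta$.
\end{proof}

\begin{corollary}
It is consistent with $ZFC$ and $GCH$ that there are non-free Whitehead groups of cardinality $\aleph_1$, and that each of them is filtration-equivalent to an $\aleph_1$-separable group which is not a Whitehead group.
\end{corollary}

\begin{proof}
Use the model of Theorem \ref{main}. There are $\aleph_1$-separable groups with $\Gamma$-invariant $\tilde S$ (see \cite{ShSt}), so (a) provides a non-free Whitehead group. By Chase \cite{Ch}, $CH$ implies that every Whitehead group is strongly $\aleph_1$-free. So by (b), part (a) applies to every non-free Whitehead group of cardinality $\aleph_1$.
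\end{proof}

\begin{corollary}
Assume $GCH$ and let $A$ be an $\aleph_1$-separable group of cardinality $\aleph_1$. The following are equivalent:
\begin{enumerate}
\item in some proper forcing extension satisfying $GCH$, the filtration-equivalence class of $A$ contains both a Whitehead group and a non-Whitehead group;
\item $\Gamma(A)$ is neither $0$ nor $1$.
\end{enumerate}
\end{corollary}

\begin{proof}
If (2) holds, apply Theorem \ref{main} with $S=E$. If $\Gamma(A)=0$, then all groups in the class are free. If $\Gamma(A)=1$, this remains so in the extension, and by Devlin and Shelah \cite{DeSh} (see \cite[XII, \S1]{EkMe}) no group of cardinality $\aleph_1$ with $\Gamma$-invariant $1$ is a Whitehead group when $2^{\aleph_0}<2^{\aleph_1}$.
\end{proof}

We do not know whether part (a) of Theorem \ref{main} is consistent for $S=\omega_1$. This would require $2^{\aleph_0}=2^{\aleph_1}$, and our proof does not apply, since Lemma \ref{baire} needs models whose height lies outside $S$.

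\end{document}
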